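\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\lm}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\BU}{\widetilde B}
\newcommand{\bmax}{B^{\max}}
\newcommand{\pf}[1][Proof]{\par\smallskip\noindent{\sl #1.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{\Large\bf Crystallized Peter-Weyl type decomposition\\
for modified quantum algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

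\begin{document}
\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra with Cartan matrix
$(a_{ij})_{i,j\in I}$. The crystal base $\BU=B(\widetilde U_q(\g))$ of the
modified quantum algebra carries two commuting crystal structures. One comes
from Lusztig's construction \cite{Lu}, and Kashiwara \cite{K2} obtained the
other from the antiautomorphism $*$. A Peter-Weyl type decomposition describes
this bi-crystal as
\begin{equation}\label{PW}
\BU\cong\bigoplus_{\lm\in P/W}\bmax(\lm)\ot B(-\lm)^*.
\end{equation}
Here $\bmax(\lm)\subset\BU$ is the crystal base of the extremal weight module,
$B(\lm)$ is the connected component of its generator $u_\lm$, and
$b\ot u_{-\lm}^*$ on the right corresponds to $b$ on the left.

Kashiwara \cite{K2} proved (\ref{PW}) in finite type and at non-zero level in
affine type. Nakashima \cite{N} reduced it to three conditions (C1)--(C3) on
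extremal vectors and verified them at level 0 for $\widehat{\mathfrak{sl}}_2$.
Beck and Nakajima \cite[Theorem 4.18]{BN} settled all affine types in the form
conjectured in \cite{K4}, where the sum over $P/W$ is replaced by the quotient
by $W$ of the sum over $P$. Kwon \cite{Kw} treated type $A$ of infinite rank.
In indefinite type the results known to us concern the individual crystals in
rank two. Sagaki and Yu \cite{SY} proved (C2) and (C3) for the difference of
the two fundamental weights. Hiasa identified $B(\lm)$ with a crystal of paths
\cite{H1} and gave a polyhedral realization of $\bmax(\lm)$ \cite{H2}.

In this paper we study the decomposition itself in indefinite type. The answer
depends on the rank.
\begin{description}
\item[(A)] The decomposition (\ref{PW}) holds for every indefinite $\g$ of rank
two, and the connected components of $\BU$ can be described explicitly
(Proposition \ref{comp} and Theorem \ref{thmA}).
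\item[(B)] Suppose that $|I|\ge3$ and $a_{ij}a_{ji}\ge5$ for all $i\ne j$, or
that $|I|=3$ and $a_{ij}a_{ji}\ge4$ for all $i\ne j$. Then the map from the
right side of (\ref{PW}) to the left side does not exist, so the decomposition
fails both in the form (\ref{PW}) and in the form of \cite{BN}
(Theorem \ref{thmB}).
\end{description}
Statement (B) includes the hyperbolic algebra of rank three with all
$a_{ij}=-2$ $(i\ne j)$. We also show that $B(\lm)$ may contain an extremal vector
whose weight is not in $W\lm$ (Proposition \ref{C3fails}).

Thus the decomposition holds for all symmetrizable Cartan matrices of rank $n$
if and only if $n\le2$. We do not obtain a classification of the individual
matrices; $E_{10}$, for example, remains undecided. Also, (B) concerns the
correspondence specified above and says nothing about other, abstract
isomorphisms.

Section 2 sets up two ways of computing in crystals, by paths and by elementary
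crystals. Section 3 recalls the bi-crystal $\BU$ and Nakashima's criteria.
We prove (A) in section 4 and (B) in section 5.

\section{Crystals}

\subsection{Notation}

Let $\alpha_i$ and $h_i$ be the simple roots and coroots, so that
$a_{ij}=\langle h_i,\alpha_j\rangle$. Let $W$ be the Weyl group, $P$ a weight
lattice containing the fundamental weights, $P_+$ the set of dominant weights,
and $(\ ,\ )$ a rational invariant form with $(\alpha_i,\alpha_i)>0$. For
crystals and their tensor products we follow \cite{K1,K2}. We write $v\sim v'$
if some isomorphism between the connected components of $v$ and $v'$ sends $v$
to $v'$.

To treat all Cartan matrices as if they were symmetric, we set
\[
\ell_i=\sqrt{(\alpha_i,\alpha_i)/2},\qquad \beta_i=\alpha_i/\ell_i,\qquad
A_{ij}=-(\beta_i,\beta_j)=\sqrt{a_{ij}a_{ji}}\quad(i\ne j).
\]
Then $(\beta_i,\beta_i)=2$ and $A_{ij}\ell_j=|a_{ij}|\ell_i$. The
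{\it coordinates} of a weight $\mu$ are
$\mu_i=(\mu,\beta_i)=\ell_i\langle h_i,\mu\rangle$. For $x\in\ell_i\ZZ_{\ge0}$
we put $\te_i^{[x]}=\te_i^{\,x/\ell_i}$ and $\tf_i^{[x]}=\tf_i^{\,x/\ell_i}$.
If $A_{ij}\ge2$, we define $\gamma_{ij}\ge1$ by
$\gamma_{ij}+\gamma_{ij}^{-1}=A_{ij}$.

For $v$ of weight $\mu$, put $S_iv=\tf_i^{[\mu_i]}v$ if $\mu_i\ge0$ and
$S_iv=\te_i^{[-\mu_i]}v$ otherwise. We call $v$ {\it $i$-extremal} if
$\vep_i(v)=0$ or $\vp_i(v)=0$; then $S_iv$ is $i$-extremal too. We call $v$
{\it extremal} if every $S_{i_1}\cdots S_{i_l}v$ is $i$-extremal for all $i$.

\subsection{Paths}

A {\it path} is a continuous piecewise linear map
$\pi:[0,1]\to\mathbf R\ot P$ with $\pi(0)=0$ and $\wt(\pi):=\pi(1)\in P$.
Put $\pi_i(t)=(\pi(t),\beta_i)$. All our paths satisfy
$\min\pi_i\in\ell_i\ZZ$. For such paths, Littelmann's root operators \cite{Li}
satisfy $\ell_i\vep_i(\pi)=-\min\pi_i$ and
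\begin{equation}\label{root}
(\tf_i^{[x]}\pi)(t)=\pi(t)-\min\Bigl\{x,\ \min_{s\ge t}\pi_i(s)-\min\pi_i\Bigr\}\beta_i
\qquad(x\le\ell_i\vp_i(\pi)),
\end{equation}
and $\te_i$ is inverse to $\tf_i$ (see also \cite{BBO} for this form of the
operators). The reversal $\pi(t)\mapsto\pi(1-t)-\pi(1)$ exchanges $\te_i$ and
$\tf_i$. By \cite{K3,J}, the crystal base of an integrable highest or lowest
weight module is isomorphic to a crystal of paths. By \cite{Li}, tensor product
corresponds to concatenation.

\subsection{Tensor products of elementary crystals}

Let $B(\pm\infty)$ be the crystal bases of $U_q^{\mp}(\g)$, with generators
$u_{\pm\infty}$. Let $T_\nu=\{t_\nu\}$ be the crystal with $\wt(t_\nu)=\nu$ and
all $\vep_i=-\infty$. Let $B_i=\{(n)_i\mid n\in\ZZ\}$ be the elementary crystal,
with $\wt((n)_i)=n\alpha_i$, $\vep_i((n)_i)=-n$ and $\vep_j=-\infty$ for
$j\ne i$. By \cite[Theorem 2.2.1]{K1} there is a strict embedding
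\[
\Psi_i:B(\infty)\to B(\infty)\ot B_i,\qquad u_\infty\mapsto u_\infty\ot(0)_i,
\]
whose image contains $b\ot(n)_i$ whenever $n\le0$ and $\wt(b)$ does not involve
$\alpha_i$. Dually, $B(-\infty)$ embeds in $B_i\ot B(-\infty)$.

Consider an element
\[
v=u_\infty\ot(n_1)_{c_1}\ot\cdots\ot(n_m)_{c_m}\ot t_\nu\ot u_{-\infty}
\]
of weight $\mu$, and put
$g_t=\ell_{c_t}n_t+\sum_{s<t}n_s(\alpha_{c_s},\beta_{c_t})$. Any
$g_t\in\ell_{c_t}\ZZ$ and $\mu\in P$ come from exactly one $v$, so we write
\[
v=[c_1(g_1),\dots,c_m(g_m);\mu].
\]
We call this a {\it symbol}, and $c_t(g_t)$ a {\it letter} of {\it color} $c_t$
and {\it height} $g_t$. The tensor product rule gives
\begin{equation}\label{eps}
\ell_i\vep_i(v)=-\min\bigl(\{0\}\cup\{g_t\mid c_t=i\}\cup\{\mu_i\}\bigr),
\end{equation}
where $0$ and $\mu_i$ belong to the factors $u_\infty$ and $u_{-\infty}$. The
operator $\te_i$ acts on the first, and $\tf_i$ on the last, factor at which the
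minimum is attained. When $\te_i$ acts on a letter, the height of that letter
increases by $\ell_i$, and the height of each later letter of color $j$ changes
by $\ell_i(\beta_i,\beta_j)$.

\begin{lem}\label{rules}
Let $v$ be a symbol of weight $\mu$. The following hold up to $\sim$.
\begin{enumerate}
\item A first letter $i(g)$ with $g\ge0$, or a last letter $i(g)$ with
$g\ge\mu_i$, may be inserted or deleted.
\item Suppose that the only letter of color $i$ is $i(-x)$, with
$0\le x\le-\mu_i$. Then $\vp_i(v)=0$. To get $S_iv$, give this letter height $0$,
lower each later letter of color $j$ by $A_{ij}x$, and append $i(x)$.
\item Suppose that the only letter of color $i$ is $i(z)$, with
$0\le z\le\mu_i$. Then $\vep_i(v)=0$. To get $S_iv$, give this letter height
$-\mu_i$, raise each earlier letter of color $j$ by $A_{ij}z$ and each later one
by $A_{ij}\mu_i$, and put $i(-z)$ in front.
\item If only the operators of two colors are considered, the letters of the
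other colors may be deleted.
\end{enumerate}
\end{lem}

\pf
The isomorphisms $T_\nu\ot B_j\cong B_j\ot T_{s_j\nu}$ let us move any factor
$t_\nu$ to the right without changing heights. This gives (iv), since for the
other colors $B_k$ is a union of crystals $T_\nu$.

Each connected component of $B_i\ot B_i$ is one doubly infinite $i$-string, so it
is isomorphic to some $B_i\ot T_\nu$. Hence adjacent letters $i(g),i(g')$ may be
replaced by $i(\min(g,g'))$. Moreover $\Psi_i$ inserts $i(0)$ in front, and its
dual appends $i(\mu_i)$. This proves (i).

For (ii), append $i(\mu_i)$. Then $\te_i^{[-\mu_i-x]}$ acts on the new letter and
raises it to $-x$, and the remaining $\te_i^{[x]}$ acts on the old letter. For
(iii), put $i(0)$ in front. Then $\tf_i^{[z]}$ acts on the new letter, after which
both letters have height $-z$, and the remaining $\tf_i^{[\mu_i-z]}$ acts on the
old letter.\qed

\section{Crystals of modified quantum algebra}

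\subsection{The bi-crystal $\BU$}

The facts in this subsection are from \cite{K2}. As a crystal,
\[
\BU=\bigsqcup_{\lm\in P}B(\infty)\ot T_\lm\ot B(-\infty),
\]
and the $S_i$ define an action of $W$ on it. Each connected component embeds in
the tensor product of a highest weight crystal and a lowest weight crystal. We may
therefore regard it as a crystal of paths.

The involution $*$ of $\BU$ maps $B(\infty)\ot T_\lm\ot B(-\infty)$ onto the set
of elements of weight $-\lm$, and $u_\lm=u_\infty\ot t_\lm\ot u_{-\infty}$ to
$u_{-\lm}$. The operators $\te_i^*=*\te_i*$ and $\tf_i^*=*\tf_i*$ commute with all
$\te_j$ and $\tf_j$. The set
\[
\bmax(\lm)=\{b\in\BU\mid b^*\hbox{ is extremal of weight }-\lm\}
\]
is a subcrystal containing $u_\lm$, and $\bmax(\lm)\cong\bmax(w\lm)$ for $w\in W$.
Let $B(\lm)$ be the connected component of $u_\lm$. If $\lm\in\pm P_+$, then
$\bmax(\lm)=B(\lm)$ is the usual highest or lowest weight crystal.

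\subsection{Criteria for Peter-Weyl type decomposition}

In $\bmax(\lm)\ot B(-\lm)^*$ the operators $\te_i,\tf_i$ act on the first factor
and $\te_i^*,\tf_i^*$ on the second. A {\it Peter-Weyl map} is a map
\[
\psi_\lm:\bmax(\lm)\ot B(-\lm)^*\to\BU,\qquad \psi_\lm(b\ot u_{-\lm}^*)=b,
\]
which commutes with all these operators. It is unique if it exists. The
decompositions in \cite{K2,N,BN} are all induced by these maps. Consider the
following conditions on $\lm\in P$.
\begin{description}
\item[(C1)] Every extremal $b\in\BU$ of weight $\lm$ satisfies $b\sim u_\lm$.
\item[(C2)] The only element of weight $\lm$ in $B(\lm)$ is $u_\lm$.
\item[(C3)] The extremal vectors of $B(\lm)$ form a single $W$-orbit.
\end{description}

\begin{pro}[{\cite[Proposition 4.4]{N}}]\label{crit}
If {\rm (C1)--(C3)} hold for all $\lm\in P$, then the maps $\psi_\lm$ exist and give
the isomorphism of bi-crystals {\rm(\ref{PW})}.
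\end{pro}

\noindent{\sl Remark.} Conversely, suppose that $\psi_{-\lm}$ exists and that $b$ is
extremal of weight $\lm$. Then $v\mapsto\psi_{-\lm}(b^*\ot v^*)^*$ is a map
$B(\lm)\to\BU$ which sends $u_\lm$ to $b$ and commutes with all $\te_i$ and $\tf_i$.

\begin{lem}[cf.\ \cite{K2}]\label{tits}
Conditions {\rm (C1)--(C3)} hold for $\lm\in\pm WP_+$.
\end{lem}

\pf
Let $b$ be extremal of weight $\lm$. Since $\bmax(-\lm)$ is connected, $b$ is obtained
from $u_\lm$ by operators $\te_i^*,\tf_i^*$. These induce isomorphisms of connected
components, which gives (C1). If $\lm\in WP_+$, then $B(\lm)$ is isomorphic to a
highest weight crystal with highest weight in $W\lm$, which gives (C2). All its
weights lie in $WP_+$. So every extremal vector is conjugate to one killed by all
$\te_i$, which gives (C3). The case $\lm\in-WP_+$ is dual.\qed

\section{Peter-Weyl type decomposition in rank two}

In this section $I=\{0,1\}$, $a=A_{01}>2$ and $\gamma=\gamma_{01}$. An integer used as
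an element of $I$ is read modulo $2$. Since $\gamma^2+\gamma^{-2}$ is an integer
greater than $2$, the number $\gamma^2$ is irrational. Hence
\begin{equation}\label{irr}
y\ne\gamma^{\pm1}x\qquad\hbox{for }(0,0)\ne(x,y)\in\ell_0\ZZ\times\ell_1\ZZ .
\end{equation}
Put $P_\circ=P\setminus(WP_+\cup-WP_+)$ and fix $\lm\in P_\circ$. Every element of
$W\lm$ has one positive and one negative coordinate. We name the two indices so that
$\lm_0>0$. Define $\lm^0=\lm$, $\lm^{k+1}=s_k\lm^k$ and $p_k=(\lm^k,\beta_k)$ for
$k\in\ZZ$. Then
\[
p_k>0,\qquad \lm^{k+1}=\lm^k-p_k\beta_k,\qquad p_{k-1}-ap_k+p_{k+1}=0 .
\]
Thus $p_k=p_k^-+p_k^+$ with $p_k^\pm=c_\pm\gamma^{\pm k}$. Positivity of all $p_k$
gives $c_\pm\ge0$, and (\ref{irr}) gives $c_\pm>0$. In particular
$\gamma^{-1}<p_k/p_{k-1}<\gamma$.

\subsection{The crystal $U(\lm)$}

For a sequence $n=(n_k)_{k\in\ZZ}$ put
\[
\bar n_k=p_k-n_k,\qquad d_k=n_k-\gamma^{-1}n_{k-1},\qquad
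d'_k=\gamma\bar n_{k-1}-\bar n_k .
\]

\begin{df}
Let $U(\lm)$ be the set of sequences $n$ with $n_k\in\ell_k\ZZ$, $n_k=p_k$ for
$k\ll0$, $n_k=0$ for $k\gg0$, and
\begin{equation}\label{cond}
\min(d_k,d'_k)\le0\qquad\hbox{for all }k\in\ZZ.
\end{equation}
Let $n^l\in U(\lm)$ be the sequence equal to $p_k$ for $k<l$ and to $0$ for $k\ge l$.
\end{df}

We define the crystal operations by the formulas of Nakashima and Zelevinsky
\cite{NZ}; the numbers $p_k$ and $\gamma$ also govern the description of
$\bmax(\lm)$ in \cite{H2}. Call $l$ {\it small} for $n$ if $n_k=p_k$ for all $k<l$.
Put
\[
\wt(n)=\lm^l-\sum_{k\ge l}n_k\beta_k\quad(l\hbox{ small}),\qquad
\sigma_k=n_k+\sum_{j>k}n_j(\beta_j,\beta_k)\in\ell_k\ZZ .
\]
Then $\sigma_k=0$ for $k\gg0$, and
\begin{gather}
\sigma_l+\wt(n)_l=\bar n_l\qquad(l\hbox{ small}),\label{small}\\
\sigma_{k-2}-\sigma_k=n_{k-2}-an_{k-1}+n_k
=d_k-\gamma d_{k-1}=d'_k-\gamma^{-1}d'_{k-1}.\label{diff}
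\end{gather}
Set $\ell_i\vep_i(n)=\max_{k\equiv i}\sigma_k$ and
$\vp_i(n)=\vep_i(n)+\langle h_i,\wt(n)\rangle$. If $\vp_i(n)>0$, let $\tf_i$ add
$\ell_i$ to $n_k$ for the smallest $k\equiv i$ at which the maximum is attained. If
$\vep_i(n)>0$, let $\te_i$ subtract $\ell_i$ from $n_k$ for the largest such $k$.
Otherwise the operators give $0$.

\begin{lem}
With these operations $U(\lm)$ is a crystal.
\end{lem}

\pf
Adding $\ell_i$ to $n_k$ adds $\ell_i$ to $\sigma_k$ and $2\ell_i$ to $\sigma_j$ for
$j<k$, $j\equiv k$. So $\te_i$ and $\tf_i$ are inverse to each other, and it remains
to check (\ref{cond}).

If $\tf_i$ acts at $k$, only the condition with index $k$ is in danger. Before the
action $\sigma_{k-2}-\sigma_k\le-\ell_i$, so afterwards $\sigma_{k-2}-\sigma_k\le0$.
By (\ref{diff}), the new sequence has $d_k\le\gamma d_{k-1}$ and
$d'_k\le\gamma^{-1}d'_{k-1}$. So the condition follows from the one with index $k-1$.

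If $\te_i$ acts at $k$, only the condition with index $k+1$ is in danger. Afterwards
$\sigma_k-\sigma_{k+2}\ge0$, so $d_{k+1}\le\gamma^{-1}d_{k+2}$ and
$d'_{k+1}\le\gamma d'_{k+2}$. The condition follows from the one with index
$k+2$.\qed

For $n\in U(\lm)$, condition (\ref{cond}) shows that $n_{k-1}\le p_{k-1}$ implies
$n_k\le p_k$, and that $n_k\ge0$ implies $n_{k-1}\ge0$. Hence $0\le n_k\le p_k$, and
there is a unique $\theta_k\in[0,2]$ with
\[
n_k=\theta_k^-p_k^-+\theta_k^+p_k^+,\qquad
\theta_k^-=\min(\theta_k,1),\quad\theta_k^+=\theta_k-\theta_k^- .
\]
Condition (\ref{cond}) says that $(n_{k-1},n_k)$ lies on or below the convex broken
line through $(0,0)$, $(p^-_{k-1},p^-_k)$, $(p_{k-1},p_k)$, whose slopes are
$\gamma^{-1}$ and $\gamma$. This line is given by $\theta_k=\theta_{k-1}$. Therefore
\begin{equation}\label{theta}
\theta_k\le\theta_{k-1},\qquad \theta_k\le1\Rightarrow d_k\le0,\qquad
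\theta_{k-1}\ge1\Rightarrow d'_k\le0 .
\end{equation}

\begin{lem}\label{norm}
For $n\in U(\lm)$ we have $(\wt(n),\wt(n))\le(\lm,\lm)$, with equality only if $n=n^l$
for some $l$.
\end{lem}

\pf
We have $(\mu,\mu)=\frac{2}{4-a^2}(\mu_0+\gamma\mu_1)(\mu_0+\gamma^{-1}\mu_1)$. So
$(\lm,\lm)>0$, and $\lm^k=\xi^k+\eta^k$, where the isotropic vectors $\xi^k$ and
$\eta^k$ have the coordinates
\[
(\xi^k_k,\xi^k_{k-1})=(p_k^-,-p_{k-1}^-),\qquad
(\eta^k_k,\eta^k_{k-1})=(p_k^+,-p_{k-1}^+).
\]
Since $\xi^{k+1}=\xi^k-p_k^-\beta_k$ and $\eta^{k+1}=\eta^k-p_k^+\beta_k$, summation by
parts gives
\[
\wt(n)=\sum_k(\theta^-_{k-1}-\theta^-_k)\xi^k+\sum_k(\theta^+_{k-1}-\theta^+_k)\eta^k .
\]
Both sums are convex combinations. Choose $l$ with $\theta_{l-1}\ge1\ge\theta_l$. Then
the first sum involves only $k\ge l$, and the second only $k\le l$. Comparing
coordinates, we find
\[
\xi^{k+2}=\gamma^{-2}\xi^k,\quad \eta^{k-2}=\gamma^{-2}\eta^k,\quad
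\xi^{l+1}=-\kappa\eta^l,\quad \eta^{l-1}=-\kappa'\xi^l,
\]
where $\kappa=p_l^-/p_l^+$ and $\kappa'=p^+_{l-1}/p^-_{l-1}$. Hence
\[
\wt(n)=(x-\kappa'y')\xi^l+(y-\kappa x')\eta^l\qquad\hbox{with }x,x',y,y'\in[0,1],
\]
where $x=1$ only if $\theta_l=0$, and $y=1$ only if $\theta_{l-1}=2$. The ratio
$(\wt(n),\wt(n))/(\lm,\lm)$ is the product of the two coefficients. If both are
non-negative, it is at most $xy$. Otherwise it is at most
$\kappa\kappa'=\gamma^{-2}<1$.\qed

\subsection{Inequalities for extremal paths}

Let $(\pi^k)_{k\in\ZZ}$ be any sequence of paths with $\vep_k(\pi^k)=0$ and
$\pi^{k+1}=S_k\pi^k$. Put
\[
m_k(t)=\min_{s\ge t}\pi^k_k(s),\qquad \bar m_k=m_k(1)-m_k,\qquad z_k=\pi^k_k-m_k .
\]
These functions are continuous and non-negative, $m_k$ is non-decreasing, and
$z_k(0)=z_k(1)=0$. By (\ref{root}), $\pi^{k+1}=\pi^k-m_k\beta_k$. Applying this twice,
we get
\begin{equation}\label{rec}
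am_k-m_{k-1}-m_{k+1}=z_{k+1}-z_{k-1}=\bar m_{k-1}+\bar m_{k+1}-a\bar m_k .
\end{equation}

\begin{lem}\label{ineq}
We have $m_{k-1}\le\gamma m_k$ and $\bar m_k\le\gamma\bar m_{k-1}$. Consequently, if
$s\le t$ and $\mu=\pi^k(1)$, then
\begin{equation}\label{par}
\pi^k_{k-1}(s)+\gamma\pi^k_k(t)\ge0,\qquad
\gamma\bigl(\pi^k_{k-1}(s)-\mu_{k-1}\bigr)+\pi^k_k(t)-\mu_k\ge0 .
\end{equation}
\end{lem}

\pf
Each level set of $m_k$ is an interval $[t_0,t_1]$, and $z_k$ vanishes at both ends.
Indeed, the minimum defining $m_k(t_1)$ can only be attained at $t_1$, and for $t<t_0$
the minimum defining $m_k(t)$ is attained in $[t,t_0)$.

Suppose that $0\le c\le\gamma^{-1}$ and $m_{k+1}\ge cm_k$ for all $k$; this is true for
$c=0$. Given $t$, let $t_0$ be the left end of the level set of $m_{k-1}$ through $t$.
By (\ref{rec}), $am_k(t_0)\ge m_{k-1}(t)+cm_k(t_0)$. Hence
$m_k(t)\ge m_k(t_0)\ge m_{k-1}(t)/(a-c)$, and we may replace $c$ by $1/(a-c)$. Starting
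from $0$, this iteration converges to $\gamma^{-1}$.

Next suppose that $\bar m_{k-1}\ge c\bar m_k$ for all $k$. Let $t_1$ be the right end of
the level set of $m_{k+1}$ through $t$. By (\ref{rec}),
$a\bar m_k(t_1)\ge\bar m_{k+1}(t)+c\bar m_k(t_1)$. Hence
$\bar m_k(t)\ge\bar m_{k+1}(t)/(a-c)$, and we conclude in the same way.

Finally, (\ref{par}) follows from $\pi^k_k(t)\ge m_k(t)$ and
$\pi^k_{k-1}(s)=z_{k-1}(s)-m_{k-1}(s)\ge-m_{k-1}(t)$.\qed

\subsection{Description of the connected components}

\begin{pro}\label{comp}
Let $b\in\BU$ be any extremal vector of weight $\lm\in P_\circ$. Then $U(\lm)$ is
isomorphic to the connected component of $b$, by a map sending $n^0$ to $b$. The
extremal vectors of $U(\lm)$ are the $n^k$, and $S_kn^k=n^{k+1}$.
\end{pro}

The proof needs two lemmas. Regard $b$ as a path $\pi^0$ and put $\pi^{k+1}=S_k\pi^k$
for $k\in\ZZ$. We are in the situation of 4.2, with $m_k(1)=p_k$. For $n\in U(\lm)$
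define the path
\[
\pi[n]=\pi^l-\sum_{k\ge l}\min(m_k,n_k)\beta_k\qquad(l\hbox{ small}).
\]
It does not depend on $l$, it has weight $\wt(n)$, and $\pi[n^k]=\pi^k$.

By Lemma \ref{ineq}, each of the two alternatives $d_k\le0$ and $d'_k\le0$ in
(\ref{cond}) gives
\begin{equation}\label{order}
m_{k-1}(t)\ge n_{k-1}\ \Longrightarrow\ m_k(t)\ge n_k .
\end{equation}
Fix a small $l$. For $k\ge l$ let $\tau_k$ be the least $t$ with $m_k(t)=n_k$, and for
$k<l$ let $\tau_k=1$. Then $m_k(\tau_k)=n_k$ and $z_k(\tau_k)=0$ for all $k$. Moreover
$\tau_k=0$ for $k\gg0$, and $\tau_k\le\tau_{k-1}$ by (\ref{order}).

\begin{lem}\label{inter}
We have $\pi[n]_k(\tau_k)=-\sigma_k$. The map $n\mapsto\pi[n]$ preserves $\vep_i$ and
$\vp_i$ and commutes with $\te_i$ and $\tf_i$.
\end{lem}

\pf
On $[\tau_{k+1},\tau_{k-1}]$ we have $m_j\le n_j$ for $j<k$ and $m_j\ge n_j$ for $j>k$.
So there $\pi[n]=\pi^k-\min(m_k,n_k)\beta_k-\sum_{j>k}n_j\beta_j$, and
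\begin{equation}\label{local}
\pi[n]_k=z_k+|m_k-n_k|-\sigma_k\qquad\hbox{on }[\tau_{k+1},\tau_{k-1}].
\end{equation}
The minimum of this function is $-\sigma_k$, attained at $\tau_k$. The intervals with
$k\equiv i$ cover $[0,1]$, so $\vep_i$ and $\vp_i$ are preserved.

Suppose that $\tf_i$ acts on $n$ at $k$, and put $H=\pi[n]_i+\sigma_k\ge0$. By
(\ref{root}), the equality $\tf_i\pi[n]=\pi[\tf_in]$ means
\[
\min\Bigl\{\ell_i,\ \min_{s\ge t}H(s)\Bigr\}=\min\bigl\{\ell_i,\ \max(0,m_k(t)-n_k)\bigr\}.
\]
For $t\le\tau_k$ both sides vanish. For $t\ge\tau_k$ it suffices to show that
\[
\min\{\ell_i,H(s)\}=\min\{\ell_i,\pi^k_k(s)-n_k\}\qquad(s\ge\tau_k).
\]
If $s\le\tau_{k-1}$, then $H(s)=\pi^k_k(s)-n_k$ by (\ref{local}). If $s\ge\tau_{k-1}$,
both sides equal $\ell_i$. Indeed, (\ref{local}) gives
$H(s)\ge\sigma_k-\sigma_j\ge\ell_i$ for some $j<k$ with $j\equiv k$, and (\ref{order})
applied to $\tf_in$ gives $\pi^k_k(s)\ge m_k(s)\ge n_k+\ell_i$.

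The statement for $\te_i$ follows, since $\te_i$ is inverse to $\tf_i$.\qed

\begin{lem}\label{extU}
Every extremal vector of $U(\lm)$ is one of the $n^k$.
\end{lem}

\pf
Let $n$ be extremal of weight $\mu$. Let $M$ be the largest index with $n_M>0$, and $L$
the smallest index with $\bar n_L>0$. Then $\vep_M(n)>0$ because $\sigma_M=n_M$, and
$\vp_L(n)>0$ by (\ref{small}). Hence $M\not\equiv L$ and $\vp_M(n)=\vep_L(n)=0$.

The same reasoning applies to every element of the orbit of $n$. So by Lemma
\ref{inter} the image of this orbit is a sequence of paths as in 4.2, in which $\pi[n]$
has an index congruent to $L$. We may therefore apply (\ref{par}) to $\pi[n]$.

The first inequality, with $(s,t)=(\tau_M,\tau_{M-1})$, reads
$-n_M+\gamma(an_M-n_{M-1})\ge0$. That is, $d_M\ge0$.

By (\ref{small}) and (\ref{diff}), $-\sigma_L-\mu_L=-\bar n_L$ and
$-\sigma_{L+1}-\mu_{L+1}=\sigma_{L-1}-\sigma_{L+1}=a\bar n_L-\bar n_{L+1}$. So the second
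inequality, with $(s,t)=(\tau_{L+1},\tau_L)$, reads
$\gamma(a\bar n_L-\bar n_{L+1})-\bar n_L\ge0$. That is, $d'_{L+1}\ge0$.

By (\ref{irr}) we have $d_M>0$ and $d'_{L+1}>0$. Now (\ref{theta}) gives
$\theta_M>1>\theta_L$, so $M<L$. This means $n=n^L$.\qed

\pf[Proof of Proposition \ref{comp}]
By Lemma \ref{norm}, $n^k$ is the only element of weight $\lm^k$. Hence
$S_kn^k=n^{k+1}$, and $n^k$ is extremal by Lemma \ref{inter}.

The numbers $(\wt(n),\wt(n))$ lie in a discrete set and are bounded above, so they attain
a maximum on each connected component of $U(\lm)$. They are preserved by $S_i$, while
applying $\te_i^{\vep_i(n)}$ to $n$ adds $(\alpha_i,\alpha_i)\vep_i(n)\vp_i(n)$. So, as in
\cite[\S9]{K2}, an element at which the maximum is attained is extremal. By Lemma
\ref{extU}, $U(\lm)$ is connected.

By Lemma \ref{inter}, $n\mapsto\pi[n]$ therefore maps $U(\lm)$ onto the connected
component of $b$. Suppose that $\pi[n]=\pi[n']$. Choose a monomial $E$ in the $\te_i,\tf_i$
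with $En=n^0$. Then $\pi[En']=b$, so $En'$ has weight $\lm$. Thus $En'=n^0$ and
$n'=n$.\qed

\subsection{Explicit form of the decomposition}

\begin{thm}\label{thmA}
Let $\g$ be of rank two with $a_{01}a_{10}>4$. Then the Peter-Weyl maps exist and give an
isomorphism of bi-crystals
\[
\BU\cong\bigoplus_{\lm\in P/W}\bmax(\lm)\ot B(-\lm)^* .
\]
Here $B(-\lm)\cong U(-\lm)$ for $\lm\in P_\circ$, and $B(-\lm)$ is a highest or lowest
weight crystal otherwise.
\end{thm}

\pf
Let $\lm\in P_\circ$. Applying Proposition \ref{comp} to $b$ and to $u_\lm$, we get (C1),
(C3) and $B(\lm)\cong U(\lm)$. Lemma \ref{norm} gives (C2). The other weights are covered by
Lemma \ref{tits}, so Proposition \ref{crit} applies.\qed

\section{Failure of Peter-Weyl type decomposition in higher rank}

In this section $|I|\ge3$ and $a_{ij}a_{ji}\ge4$, that is $A_{ij}\ge2$, for all $i\ne j$.

\begin{thm}\label{thmB}
If $|I|>3$, assume that there are no three indices $i,j,k$ with $A_{ij}=A_{jk}=A_{ik}=2$.
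Then, for a suitable numbering $I=\{1,2,3,\dots\}$, there are an extremal vector $b\in\BU$
of some weight $\lm$ and a monomial $E$ in $\te_1,\te_2$ such that $Eb\ne0$, $Eu_\lm\ne0$ and
\[
\vep_3(Eb)>\vep_3(Eu_\lm).
\]
In particular {\rm (C1)} fails, and the Peter-Weyl map $\psi_{-\lm}$ does not exist.
\end{thm}

The last assertion follows from the remark in 3.2. The rest is proved in 5.3.

\begin{cor}
If $a_{ij}a_{ji}\ge5$ for all $i\ne j$, the Peter-Weyl type decomposition holds if and only if
$\g$ has rank at most two.
\end{cor}

\subsection{A criterion for extremality}

For $v\in\BU$ and $i\ne j$, the {\it $(i,j)$-ray} from $v$ is the sequence
$v,\ S_iv,\ S_jS_iv,\dots$. We call it {\it descending} if
\[
\vep_i(v)=\vep_j(S_iv)=\vep_i(S_jS_iv)=\cdots=0,
\]
and {\it ascending} if the same holds with $\vp$ in place of $\vep$. We call $v$
{\it $\{i,j\}$-tame} if each of its $(i,j)$-ray and $(j,i)$-ray is descending or ascending.
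Then all elements of these two rays are $i$-extremal and $j$-extremal. Put
\[
K_{ij}=\{u(1,\gamma_{ij})+u'(\gamma_{ij},1)\mid u,u'>0\}\subset\mathbf R^2 .
\]
This cone is stable under $(x,z)\mapsto(z,x)$ and $(x,z)\mapsto(x,A_{ij}x-z)$.

\begin{lem}\label{tame}
Let $v\in\BU$ have weight $\mu$.
\begin{enumerate}
\item If $\vep_i(v)=\vep_j(v)=0$, both rays are descending. If $\vp_i(v)=\vp_j(v)=0$, both
rays are ascending.
\item Suppose that $v$ is equivalent to a symbol whose letters of colors $i,j$ are
$i(-x),j(z)$ in this order, and that $(x,z)$ and $(-\mu_i-x,\mu_j-z)$ lie in the closure of
$K_{ij}$. Then the $(i,j)$-ray is ascending and the $(j,i)$-ray is descending.
\end{enumerate}
\end{lem}

By Lemma \ref{rules}, the case $x=z=0$ of (ii) applies whenever all letters of colors $i,j$ can
be deleted.

\pf
(i) Regard $v$ as a path with $\vep_i(v)=\vep_j(v)=0$. Let $y_0,y_1,y_2,\dots$ be the
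$i$-coordinate of $v$, the $j$-coordinate of $S_iv$, the $i$-coordinate of $S_jS_iv$, and so on.
Put $m_l(t)=\min_{s\ge t}y_l(s)$. We must show that all $y_l\ge0$.

We have $y_0\ge0$, and $y_1\ge A_{ij}m_0\ge m_0$ by (\ref{root}). Since $m_0$ is non-decreasing,
$m_1\ge m_0$. If $y_{l-1},y_l\ge0$ and $m_l\ge m_{l-1}$, then (\ref{root}) gives
\[
y_{l+1}=y_{l-1}-2m_{l-1}+A_{ij}m_l\ge2m_l-m_{l-1}\ge m_l .
\]
So $y_{l+1}\ge0$ and $m_{l+1}\ge m_l$. The second statement follows by reversing paths.

(ii) We ignore the other colors. By Lemma \ref{rules}, $\vp_i(v)=\vep_j(v)=0$, the letters of
$S_iv$ are $j(z-A_{ij}x),i(x)$, and those of $S_jv$ are $j(-z),i(A_{ij}z-x)$. So the roles of $i$
and $j$ are exchanged, and $(x,z)$ is replaced by $(A_{ij}x-z,x)$ or by $(z,A_{ij}z-x)$
respectively. The pair $(-\mu_i,\mu_j)$ undergoes the same linear map. Both maps preserve $K_{ij}$,
so the hypothesis is reproduced at every step.\qed

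\begin{pro}\label{chain}
Let $b_0,\dots,b_m\in\BU$ satisfy $b_t=S_{i_t}b_{t-1}$ with $i_t\ne i_{t+1}$, and suppose that no
$\wt(b_t)$ has a zero coordinate. For each pair $i\ne j$, cut this chain at all steps whose color
$i_t$ is not $i$ or $j$, and suppose that every piece contains an $\{i,j\}$-tame element. Then the
$b_t$ are extremal.
\end{pro}

\pf
For each pair $i\ne j$, the element $b_t$ lies on one of the two rays from an $\{i,j\}$-tame
element. So $b_t$ is $i$-extremal for all $i$.

Call a pair $(v,i)$ descending if the $(i,j)$-ray from $v$ is descending for every $j\ne i$, and
define ascending pairs in the same way. Suppose that $i$ is not the color of a step adjacent to
$b_t$. Then each $(i,j)$-ray from $b_t$ is a tail of a ray from a tame element. It is descending or
ascending according to the sign of $\wt(b_t)_i$, which does not depend on $j$. So $(b_t,i)$ is
descending or ascending.

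Now let $(v,i)$ be descending. Then $\vep_j(S_iv)=0$ for all $j\ne i$, so $S_iv$ is $j$-extremal for
all $j\in I$. Moreover $(S_iv,j)$ is descending for every $j\ne i$. Indeed, its $(j,i)$-ray is a tail
of the $(i,j)$-ray from $v$, and its $(j,k)$-ray for $k\ne i$ is descending by Lemma \ref{tame} (i).
The same argument applies to ascending pairs.

A word in the $S_i$ without equal adjacent letters, applied to $b_0$, follows the chain and can leave
it only through a descending or ascending pair. So its value is $j$-extremal for all $j$.\qed

\subsection{A family of extremal vectors}

Let $I=\{1,2,3,\dots\}$, and put $A=A_{12}$, $C_1=A_{13}$, $C_2=A_{23}$. Take positive numbers
$X,R\in\ell_1\ZZ$, $p\in\ell_2\ZZ$ and $N,N'\in\ell_3\ZZ$. Put $r=X+R$ and $Z=C_1X+C_2p-N$, and
consider
\begin{equation}\label{b}
b=[1(-X),2(-p),3(Z);\lm],\qquad(\lm_1,\lm_2,\lm_3)=(-r,\,-p,\,Z+C_1R+N').
\end{equation}
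The coordinates $\lm_k$ for $k\ge4$ are free for the moment. In the notation of 2.3,
\[
\ell_1n_1=-X,\qquad\ell_2n_2=-p-AX,\qquad\ell_3n_3=-N-AC_2X .
\]
These are negative, so $u_\infty\ot(n_1)_1\ot(n_2)_2\ot(n_3)_3$ is the image of an element of
$B(\infty)$ under the successive embeddings $\Psi_3,\Psi_2,\Psi_1$. Hence we may regard $b$ as an
element of $\BU$.

\begin{lem}\label{viol}
Suppose that $y\in\ell_2\ZZ$ satisfies
\begin{equation}\label{y}
0<y<p,\qquad C_2(p-y)<N,\qquad AC_1y<N',
\end{equation}
and put $E=\te_1^{[r+Ay]}\te_2^{[y]}$. Then $Eb\ne0$, $Eu_\lm\ne0$ and $\vep_3(Eb)>\vep_3(Eu_\lm)$.
\end{lem}

\pf
Both elements are non-zero, because $\lm_2<-y$ and $(\lm+y\beta_2)_1=-(r+Ay)$. Let $\mu$ be their
weight. The element $Eu_\lm$ has a symbol without letters of color $3$, so
$\ell_3\vep_3(Eu_\lm)=-\min(0,\mu_3)$.

The letters of $\te_2^{[y]}b$ are $1(-X),2(y-p),3(Z-C_2y)$. By Lemma \ref{rules} (ii), $Eb$ has a
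letter of color $3$ and height
\[
h=Z-C_2y-C_1X=C_2(p-y)-N .
\]
Also $\mu_3=\lm_3-C_2y-C_1(r+Ay)=h+N'-AC_1y$. So $h<\min(0,\mu_3)$ by (\ref{y}), and (\ref{eps}) gives
the claim.\qed

\begin{lem}\label{ext}
The element $b$ is extremal if
\begin{gather}
(X,N),\ (R+Ap,\,C_1R+N')\in K_{13},\qquad (p+AX,\,C_2p-N),\ (AR,N')\in K_{23},\label{c3}\\
(r+Ap,\,\lm_k-A_{2k}p)\in K_{1k},\qquad(p+Ar,\,\lm_k-A_{1k}r)\in K_{2k}\qquad(k\ge4).\label{ck}
\end{gather}
\end{lem}

\pf
We apply Proposition \ref{chain} to the chain $S_1b,\ b,\ S_2b$. By Lemma \ref{rules},
\begin{align*}
S_1b&\sim[2(-p-AX),\,3(C_2p-N),\,1(X);\,s_1\lm],\\
S_2b&\sim[1(-X),\,2(0),\,3(C_1X-N);\,s_2\lm].
\end{align*}
Note that $(X,C_1X-N)\in K_{13}$. Adding vectors in the cones, we see that (\ref{ck}) holds for $k=3$
as well. So on all three elements the coordinates with $k\ge3$ and the heights of color $3$ are
positive. Thus $\vep_k=0$ on all three for $k\ge3$, and no coordinate is zero. Moreover
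\[
\vp_1(b)=\vp_2(b)=\vep_1(S_1b)=\vep_2(S_2b)=0 .
\]

Let $k,k'\ge3$. By Lemma \ref{tame} (i), all three elements are $\{k,k'\}$-tame, $b$ is $\{1,2\}$-tame,
$S_1b$ is $\{1,k\}$-tame, and $S_2b$ is $\{2,k\}$-tame. It remains to see that $S_2b$ is $\{1,k\}$-tame
and $S_1b$ is $\{2,k\}$-tame. For $k=3$, the hypothesis of Lemma \ref{tame} (ii) follows from
(\ref{c3}). For $k\ge4$, the only relevant letter is $1(-X)$, respectively $2(-p-AX)$. It can be deleted
as a last letter, and then the hypothesis follows from (\ref{ck}).\qed

\subsection{Proof of Theorem \ref{thmB}}

\noindent{\sl Case I: there are no $i,j,k$ with $A_{ij}=A_{jk}=A_{ik}=2$.}

Choose the indices $1,2$ so that $A=A_{12}$ is minimal. Then choose $3$ so that
$g_k=\gamma_{1k}\gamma_{2k}$ is minimal for $k=3$. Exchanging $1$ and $2$ if necessary, we have
$A\le C_2\le C_1$ and $C_1>2$. Put $g=g_3>1$.

We must solve (\ref{y}), (\ref{c3}) and (\ref{ck}). These conditions are homogeneous. They consist of
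strict linear inequalities, together with a linear equation for each membership in a cone $K_{ij}$ with
$A_{ij}=2$. In that case $\ell_i/\ell_j\in\QQ$, so the equation has rational coefficients in the
variables $X/\ell_1$, $p/\ell_2$, and so on. A real solution can therefore be approximated by a rational
one and then scaled to an integral one. So it suffices to find a real solution.

Take $t_1,t_2$ with $(1,t_i)\in K_{i3}$, and set
\[
p=1,\quad X=\frac{C_2t_2-1}{t_1t_2+A},\quad N=t_1X,\quad
R=\frac{At_1}{At_2+C_1-t_1},\quad N'=At_2R .
\]
These numbers are positive, and the four vectors in (\ref{c3}) have slopes $t_1,t_1,t_2^{-1},t_2$. So
(\ref{c3}) holds. Since $0<N<C_2$, a number $y$ satisfying (\ref{y}) exists as soon as
$N/C_2+N'/(AC_1)>1$. As $t_i\to\gamma_{i3}$, this sum tends to
\[
G(A,C_1,C_2)=\frac{\gamma_{23}}{C_2}\cdot\frac{g}{g+A}+\frac{\gamma_{13}}{C_1}\cdot\frac{Ag}{Ag+1}.
\]
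The function $G$ increases with $C_1$ and with $C_2$, and $G(A,A,A)$ increases with $A$. The squares of
$A,C_1,C_2$ are integers, and $AC_1C_2=|a_{12}a_{23}a_{31}|$ is an integer by symmetrizability. So there
are three possibilities:
\[
\begin{array}{ll}
A\ge\sqrt5: & G\ge G(\sqrt5,\sqrt5,\sqrt5)=1.008\ldots,\\
A=2,\ C_2\ge\sqrt5: & G\ge G(2,\sqrt5,\sqrt5)=1.017\ldots,\\
A=C_2=2,\ C_1\ge3: & G\ge G(2,3,2)=1.016\ldots.
\end{array}
\]
Thus $G>1$, and we can choose $t_1$, $t_2$ and $y$ so that (\ref{y}) holds.

Each of the two conditions in (\ref{ck}) confines $\lm_k$ to an open interval or a point. They are not
both points, since $g_k>1$. The upper end of the first set minus the lower end of the second is
$(\gamma_{2k}+A\gamma_{1k})(p-r/g_k)$, and there is a symmetric formula for the other two ends. So a
suitable $\lm_k$ exists if and only if
\[
g_k^{-1}<r/p<g_k .
\]
This holds for $k=3$, because (\ref{ck}) does. It then holds for all $k$, because $g_k\ge g_3$. Lemmas
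\ref{viol} and \ref{ext} complete Case I.

\medskip
\noindent{\sl Case II: $|I|=3$ and $A=C_1=C_2=2$.}

In (\ref{b}) take $(X,R,p,N,N')=(10,9,1,1,4)$. Then $y=2/3$ satisfies (\ref{y}). The ratios
$\ell_i/\ell_j$ are rational, so a common positive factor, which we suppress, makes all data integral. It
remains to show that $b$ is extremal. Starting from $b_2=b$, Lemma \ref{rules} gives the following chain.
\[
\begin{array}{l|l|l|l}
 & \hbox{letters} & \hbox{weight} & \hbox{tame for}\\ \hline
b_0 & 3(-1),2(-19),3(-5),1(20) & (29,-29,-5) & \{2,3\},\{1,2\}\\
b_1=S_3b_0 & 2(-21),3(1),1(10) & (19,-39,5) & \{1,3\}\\
b_2=S_1b_1 & 1(-10),2(-1),3(21) & (-19,-1,43) & \{1,2\}\\
b_3=S_2b_2 & 1(-10),2(0),3(19) & (-21,1,41) & \{2,3\}\\
b_4=S_1b_3 & 2(-20),3(-1),1(10) & (21,-41,-1) & \{2,3\}\\
b_5=S_3b_4 & 2(-20),3(0),1(8) & (19,-43,1) & \{1,3\}\\
b_6=S_1b_5 & 1(-8),2(-4),3(16) & (-19,-5,39) & \{1,2\}\\
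b_7=S_2b_6 & 1(-8),2(0),3(8),2(4) & (-29,5,29) & \{2,3\},\{1,3\}
\end{array}
\]
In each row, tameness for the first listed pair follows from (\ref{eps}) and Lemma \ref{tame} (i). The
element $b_7$ is $\{1,3\}$-tame by Lemma \ref{tame} (ii), with the vectors $(8,8)$ and $(21,21)$.

For $b_0$ and the colors $1,2$, the letters have the form $i(-x),j(x+1)$ with $x=19$, and
$\mu_j=-\mu_i=29$. By Lemma \ref{rules} (ii), $\vp_i=0$, and $S_i$ exchanges $i$ and $j$ and replaces $x$
by $x-1$. After $19$ steps we reach an element with letters $i(0),j(1)$, and both can be deleted. By Lemma
\ref{tame} (ii), the ray which continues from this element is ascending, and the ray which returns through
$b_0$ is descending. So $b_0$ is $\{1,2\}$-tame.

The last column now shows that Proposition \ref{chain} applies. Hence $b$ is extremal.\qed

\subsection{Non-conjugate extremal vectors in $B(\nu)$}

Condition (C3) can fail as well.

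\begin{pro}\label{C3fails}
Let $|I|=3$, $a_{ij}=-3$ for $i\ne j$, and $\ell_i=1$. Let $\nu=(48,96,-59)$. Then
\[
b=\tf_2^{\,2}\,\tf_1^{\,12}\,\tf_3\,\te_1^{\,9}\,\te_3^{\,29}\,\tf_2^{\,10}\,u_\nu\in B(\nu)
\]
is an extremal vector, and its weight $\lm=(-6,-3,42)$ is not in $W\nu$.
\end{pro}

\pf
By the rules of 2.3, the six factors give successively
\[
\begin{array}{ll}
{}[2(-10);(78,76,-29)], & [2(-10),3(0);(-9,-11,29)],\\
{}[2(-10),3(0),1(0);(9,-38,2)], & [2(-10),3(-1),1(3);(12,-35,0)],\\
{}[1(-3),2(-1),3(8);(-12,1,36)], & [1(-3),2(-3),3(14);(-6,-3,42)].
\end{array}
\]
The last symbol is (\ref{b}) with $(X,R,p,N,N')=(3,3,3,4,19)$. The four vectors in (\ref{c3}) are $(3,4)$,
$(12,28)$, $(12,5)$ and $(9,19)$. Their slopes lie strictly between $(3-\sqrt5)/2$ and $(3+\sqrt5)/2$, so
$b$ is extremal by Lemma \ref{ext}. Finally,
$(\mu,\mu)=\frac15\bigl(\sum_i\mu_i^2-\frac34(\sum_i\mu_i)^2\bigr)$ gives
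$(\nu,\nu)-(\lm,\lm)=1718$. Hence $\lm\notin W\nu$.\qed

\noindent{\sl Remark.} In this example $b^*$ lies in $\bmax(-\lm)$ and is obtained from $u_{-\nu}$ by
operators $\te_i^*,\tf_i^*$. So the sub-bi-crystals generated by $\bmax(-\lm)$ and $\bmax(-\nu)$ meet,
although they belong to different elements of $P/W$.

\end{document}
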